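\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\finN}{[\mathbb{N}]^{<\omega}}
\newcommand{\res}{\!\upharpoonright\!}

\title{Colorings, measures and bases for tall families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a tall $F_\sigma$ ideal which has a Borel selector, but is Kat\v etov above no tall nonpathological ideal and no ideal generated by the homogeneous sets of a coloring of a front. Thus neither measures nor the Nash-Williams theorem provide a basis for the tall ideals, even for those with a Borel selector. We also give a tall nonpathological $F_\sigma$ ideal without a Borel selector and show that, if every real has a sharp, the least size of a basis is the cardinality of $\boldsymbol\delta^1_2$.
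\end{abstract}

\maketitle

\section{Introduction}

Call a family $\C$ of subsets of $\N$ tall when every infinite set has an infinite subset in $\C$. If such a subset can be produced by a Borel function, that function is a Borel selector for $\C$. Greb\'ik and Uzc\'ategui \cite{GU} raised two problems about definable tall families. The first is to determine which of them have a Borel selector. The second is the basis problem: must a tall family contain a tall subfamily of low complexity, or one of a special form? For ideals, containment is usually relaxed to the Kat\v etov order, where $\J\le_K\I$ means that for some map $f$ the preimage of each member of $\J$ lies in $\I$. A basis is then a class of tall ideals with a member below every tall analytic ideal.

The complexity half of the basis problem was settled by Greb\'ik and Vidny\'anszky \cite{GV}: the tall $F_\sigma$ ideals form a basis. No single ideal is a basis, by a theorem of Greb\'ik and Hru\v s\'ak \cite{GH}. This paper is about the other half. Two special forms have been studied extensively. A \emph{coloring ideal} is generated by the homogeneous sets of a $2$-coloring of a front, and is tall by the Nash-Williams theorem. A \emph{nonpathological} $F_\sigma$ ideal consists of the sets on which a given family of measures is bounded. These are exactly the ideals of perfectly bounded subseries of a series in a Banach space \cite{MMU}, and their tallness corresponds to saturation by copies of the basis of $c_0$ \cite{LOU}.

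Every coloring ideal has a Borel selector, and some tall $F_\sigma$ ideal has none \cite{GU}. So the coloring ideals are not a basis. Still, finding a coloring ideal inside a family is the standard way to obtain a selector \cite{GU,LOU,MMU,survey}, and one may ask whether it always works. For nonpathological ideals we know of no earlier obstruction. Coloring ideals can be pathological \cite{LOU}, and Leonetti \cite{Leonetti} recently showed that the random graph ideal is. These examples do not help, since we prove that every coloring ideal contains a tall nonpathological ideal (Theorem \ref{front}).

Our main result rules out both possibilities with one example. There is a tall $F_\sigma$ ideal $\I$ with a Borel selector such that Fatou's lemma fails for every tall analytic ideal $\J\le_K\I$ (Theorem \ref{main} and Corollary \ref{below}). In particular, there is no coloring ideal and no tall nonpathological ideal below $\I$. By a theorem of Solecki \cite{Solecki}, every tall analytic ideal below $\I$ has a restriction to a positive set which is Kat\v etov above the Solecki ideal. So pathology holds on an entire lower cone of tall analytic ideals.

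The results of \cite{GH,GU} just quoted compare a $\mathbf\Sigma^1_2$ class with a $\mathbf\Pi^1_2$-complete one. That method is not available here, because the statement that $\I$ contains a tall nonpathological ideal is on its face $\mathbf\Sigma^1_3$. We argue directly against an arbitrary tall closed hereditary family $L$. Given $N$, we build a finite set which is not the union of $N$ generators of $\I$, together with many members of $L$ such that each new point is missed by at most $N$ of them. Finite sets receive ordinal ranks, which measure how far they can be continued inside $L$ or inside a generator of $\I$. Steel's forcing with tagged trees \cite{Steel} lets us cut the ranks of the second kind down to a chosen level without harming those of the first kind below that level. A double induction (Lemma \ref{game}) turns this into the required sets. From \cite{GH,GV} we take the devices of placing one family on each branch of a tree and of coding witnesses by domination. The selector relies on the fact that sparse sets encode hyperarithmetical information, as in Solovay \cite{Solovay}.

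Two shorter arguments complete the picture. We show that there is a tall nonpathological $F_\sigma$ ideal without a Borel selector, which answers a question from \cite{MMU}. Hence having a Borel selector and containing a tall nonpathological ideal are independent properties, each strictly weaker than containing a coloring ideal. Finally we compute the least size of a basis. If every real has a sharp, it is $\aleph_1$ when $\boldsymbol\delta^1_2<\omega_2$ and $\aleph_2$ otherwise.

\section{Preliminaries}

Subsets of $\N$ are identified with points of $2^\N$, and all notions are transferred to other countable sets in the obvious way. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $x\subseteq^*y$ if $x\setminus y$ is finite. ``Almost all'' means all but finitely many. The increasing enumeration of $x\subseteq\N$ is $x(0),x(1),\dots$. For $h\in\baire$ and infinite $x$, we write $h\le^*x$ if $h(t)\le x(t)$ for almost all $t$.

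Ideals contain all finite sets, and it is convenient to count $\mathcal P(\N)$ as an ideal. A \emph{compact family} is a closed hereditary subset $K$ of $2^\N$ containing all singletons. It generates an $F_\sigma$ ideal $\I_K$, which is tall exactly when $K$ is. A \emph{front} is a $\sqsubseteq$-antichain $\B\subseteq\finN$ containing an initial segment of each infinite set. For $\F\subseteq\B$, we let $hom(\F)$ consist of the sets $y$ such that $\B\cap[y]^{<\omega}$ is contained in $\F$ or disjoint from $\F$. The ideal it generates is a \emph{coloring ideal}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] \cite{GU} If $\F$ is a subset of a front, then $hom(\F)$ has a Borel selector.
\item[(ii)] \cite{GU} Some tall compact family has no Borel selector.
\item[(iii)] \cite{GV} Every tall analytic ideal contains a tall compact family.
\item[(iv)] \cite{GH} The tall compact families form a $\mathbf\Pi^1_2$-complete subset of the hyperspace of $2^\N$.
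\end{itemize}
\end{theorem}

We use the following classical facts from \cite{Kechris}. A Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformization (18.18). A Borel set whose sections have positive measure, for a Borel assignment of probability measures, has a Borel uniformization (18.7). The ranks of an analytic set of well-founded trees are bounded below $\omega_1$ (31.2). Finally, for each Borel map $f$ between Polish spaces there is a Borel map $w$ into $\baire$ such that $(f,w)$ has closed graph (apply 13.7 to the graph of $f$). We call $w$ a \emph{witness} for $f$.

A submeasure $\varphi$ on $\N$ is \emph{nonpathological} if it is a supremum of $\sigma$-additive measures. An ideal is nonpathological if it equals $Fin(\varphi)=\{x:\varphi(x)<\infty\}$ or $Exh(\varphi)=\{x:\lim_n\varphi(x\setminus n)=0\}$ for such a $\varphi$.

\begin{definition}
For an analytic family $\C$, let $\widehat\C$ be the collection of all $x\subseteq\N$ for which there are $\varepsilon>0$ and a Borel probability measure $\mu$ concentrated on $\C$ such that $\mu\{y:n\in y\}\ge\varepsilon$ for all $n\in x$.
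\end{definition}

If $\J$ is an analytic ideal and $x\in\widehat\J\setminus\J$, then Fatou's lemma fails for lower limits modulo $\J$. Indeed, let $f_n(y)=0$ for $n\in x\cap y$ and $f_n(y)=1$ otherwise. The lower limit of $f_n(y)$ is $1$ for $\mu$-almost every $y$, while that of $\int f_n\,d\mu$ is at most $1-\varepsilon$. The next lemma is a standard duality argument (compare \cite{MMU}).

\begin{lemma}\label{hull}
\begin{itemize}
\item[(i)] If $K$ is a compact family, then $\widehat K$ is a nonpathological $F_\sigma$ ideal containing $K$.
\item[(ii)] If $\J$ is nonpathological, then $\widehat\J=\J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be the supremum of the measures $\nu$ on $\N$ with $\nu(y)\le1$ for all $y\in K$. If $\mu$ and $\varepsilon$ show that $x\in\widehat K$, then $\varepsilon\nu(x)\le\int\nu(y)\,d\mu\le1$ for each such $\nu$. Conversely, let $\varphi(x)\le M$. By linear programming duality, for each finite $s\subseteq x$ there is a probability measure $\mu_s$ on $K$ with $\mu_s\{y:n\in y\}\ge1/M$ for $n\in s$. A weak$^*$ cluster point of these measures shows that $x\in\widehat K$. So $\widehat K=Fin(\varphi)$.

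(ii) Let $\mu$ and $\varepsilon$ show that $x\in\widehat\J$. If $\J=Fin(\varphi)$, choose $M$ with $\mu\{y:\varphi(y)>M\}<\varepsilon/2$. Integrating $\nu(y)$ over the remaining $y$ gives $\nu(x)\le2M/\varepsilon$ for every measure $\nu\le\varphi$. If $\J=Exh(\varphi)$ and $\delta>0$, choose $n$ with $\mu\{y:\varphi(y\setminus n)>\delta\}<\varepsilon/2$. The same computation gives $\varphi(x\setminus n)\le2\delta/\varepsilon$.
\end{proof}

\section{Positive results}

Here we show that measures do give a basis for the coloring ideals, and that passing from $K$ to $\widehat K$ has no effect on the existence of a selector.

\begin{theorem}\label{front}
Every coloring ideal contains a tall nonpathological $F_\sigma$ ideal.
\end{theorem}

\begin{proof}
Let $\F$ be a subset of a front $\B$, and let $T$ be the set of proper initial segments of members of $\B$. Then $T\cup\B$ is a well-founded tree, and it contains $s\cup\{n\}$ whenever $s\in T$ and $n$ is above $s$. Consider the maps $\chi:T\cup\B\to2$ that agree on $\B$ with the characteristic function of $\F$. Let $P$ be the compact set of pairs $(y,\chi)$ such that
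\[
\chi(s\cup\{n\})=\chi(s)\quad\text{whenever $m<n$ are in $y$, $s\in T$ and $s\subseteq[0,m]$.}
\]
Its projection $L$ is a compact family. A nonprincipal ultrafilter $\U$ determines such a map by the recursion $\chi_\U(s)=\lim_{n\to\U}\chi_\U(s\cup\{n\})$. Every member of $\U$ has an infinite subset $y$ with $(y,\chi_\U)\in P$, so $L$ is tall.

By Lemma \ref{hull} it suffices to show that each $x\in\widehat L$ lies in the ideal generated by $hom(\F)$. For this we show that every nonprincipal ultrafilter $\U$ containing $x$ contains a homogeneous set. Fix $\mu$ and $\varepsilon$ for $x$, and lift $\mu$ to $P$.

For $s\in T$, let $E_s$ be the event that $\chi$ differs from $\chi_\U$ at $s$ but at no immediate successor of $s$. By well-foundedness, the union of these events is $\{\chi\ne\chi_\U\}$. For $\U$-almost all $n$ we have $\chi_\U(s\cup\{n\})=\chi_\U(s)$. For such $n$, and on $E_s$, we can have $n\in y$ only if $n$ is the least element of $y$ with $s\subseteq[0,n]$. These last events are disjoint for distinct $n$, so their measures tend to $0$. Approximating $\bigcup_sE_s$ by finite unions, we get
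\[
\lim_{n\to\U}\mu\{(y,\chi):n\in y,\ \chi\ne\chi_\U\}=0.
\]
Hence $x_1=\{n:\mu\{(y,\chi):n\in y,\ \chi=\chi_\U\}>\varepsilon/2\}$ belongs to $\U$.

Let $g(n)$ be the least $m<n$ such that $\chi_\U(s\cup\{n\})\ne\chi_\U(s)$ for some $s\in T$ with $s\subseteq[0,m]$, and let $g(n)=n$ if there is none. If $(y,\chi_\U)\in P$, the intervals $[g(n),n]$ with $n\in y$ are pairwise disjoint. So no point lies in more than $2/\varepsilon$ of the intervals with $n\in x_1$. Since interval graphs are perfect, $x_1$ is a finite union of sets whose intervals are pairwise disjoint. One of these sets, say $z$, is in $\U$. Every $t\in\B$ contained in $z\setminus\{\min z\}$ satisfies $\chi_\U(t)=\chi_\U(\emptyset)$, so $z\setminus\{\min z\}$ is homogeneous.
\end{proof}

\begin{proposition}\label{hullselector}
A compact family $K$ has a Borel selector if and only if $\widehat K$ has one.
\end{proposition}

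\begin{proof}
One direction holds because $K\subseteq\widehat K$. Let $z\in\widehat K$ be infinite. The pairs $(M,\mu)$, where $M\ge1$ is an integer and $\mu$ is a probability measure on $K$ with $\mu\{y:n\in y\}\ge1/M$ for all $n\in z$, form a nonempty $\sigma$-compact set. So such a pair can be chosen as a Borel function of $z$. The set of $y\in K$ with $y\cap z$ infinite has measure at least $1/M$, so one such $y$ can also be chosen as a Borel function of $z$. Composing a selector for $\widehat K$ with $z\mapsto y\cap z$ gives a selector for $K$.
\end{proof}

\section{Negative results}

\subsection{An $F_\sigma$ ideal with a selector and without a tall nonpathological subideal}

List $\N^{<\omega}$ as $\sigma_0=\emptyset,\sigma_1,\dots$ so that each node comes after its proper initial segments. In a well-founded tree $S$, the rank of a node $\sigma$ is denoted by $|\sigma|$, and $|S|$ is the rank of the root. Every $\alpha\le|S|$ is the rank of some node.

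Our ideal lives on the set $\Omega$ of nonempty finite sequences in $2\times2$. For a branch $b\in(2\times2)^\N$ and $u\subseteq\N$, put
\[
b[u]=\{b\res(n+1):n\in u\}.
\]
Through a fixed enumeration of $[\Omega]^{<\omega}$, the first coordinate of $b$ codes a family of finite subsets of $\Omega$. Let $L_b$ be the set of $u\in\finN$ such that $b[u]$ is in this family. Through the list $(\sigma_n)$, the second coordinate codes a set of nodes. Let $S_b$ be the tree formed by $\emptyset$ and the nodes all of whose initial segments are in this set. Both $L_b$ and $S_b$ depend continuously on $b$.

\subsubsection{A tower of sparse sets}

We attach to $b$ an almost decreasing sequence of sets $X_\alpha$. It serves two purposes. It carries out the rank analysis of $L_b$ familiar from proofs of the open Ramsey theorem (see \cite{Avigad}), and each $X_\alpha$ is sparse enough for its infinite subsets to recover the earlier stages.

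Tuples and sequences of integers, sets and reals are coded in $\baire$ by interleaving digits. A \emph{system} is a map $z:\N^{<\omega}\to\baire$, and its support is the set of nodes where it is not the zero sequence. We write $z^\sigma\in\baire$ for the code of $(z(\tau))_{\tau\sqsupset\sigma}$; thus $z(\sigma)$ itself is not included. Each $v\in\baire$ is read as a quadruple consisting of a set $X(v)\subseteq\N$, a set $R(v)\subseteq\finN$, a system $D(v)$ and a real. Let $D^+(b,v)$ be the system obtained from $D(v)$ by giving the value $v$ to each $\sigma\in S_b$ which is outside the support of $D(v)$ and all of whose children in $S_b$ are inside it.

We define two Borel maps $J$ and $\Gamma$ with closed graphs, in this order.

Given $b$, $\sigma$ and $(v_i)_{i\in\N}$, consider the indices $i$ with $\sigma^\frown i\in S_b$. Let $D$ be the union of the corresponding systems $D^+(b,v_i)$, where at each node the first nonzero value is taken. Let $a$ be the least of these indices for which the support of $D(v_a)$ contains the supports of all the other $D(v_i)$, and let $a=0$ if there is none. Put $J(b,\sigma,(v_i)_i)=(D,a,w)$, where $w$ is the value of a witness for the map giving $(D,a)$.

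For a system $D$, let $\widetilde D$ be the system with the same support and with values
\[
\widetilde D(\tau)=\big(J(b,\tau,(D(\tau^\frown i))_i),\,D(\tau)\big)
\]
on it. Let $Q(b,D)$ be the union of $\finN\setminus L_b$ and the sets $R(v)$, for $v$ a nonzero value of $D$. If the corresponding sets $X(v)$ have infinite finite intersections, choose an infinite $X$ such that
\begin{itemize}
\item $X\subseteq^*X(v)$ for each nonzero value $v$ of $D$,
\item for each finite $u$, $X$ is almost contained in or almost disjoint from the set $\{n:u\cup\{n\}\in Q(b,D)\}$,
\item for each $\sigma$, $X(t)\ge\max_{i\le2t}\widetilde D^{\,\sigma}(i)$ for almost all $t$.
\end{itemize}
This can be done in a Borel way, by deciding the countably many sets one at a time and then diagonalizing. In the remaining case let $X=\N$. Put
\[
R=Q(b,D)\cup\{u:u\cup\{n\}\in Q(b,D)\text{ for almost all }n\in X\}
\]
and $\Gamma(b,D)=(X,R,D,w)$, where $w$ is the value of a witness for the map giving $(X,R,D)$.

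Now let $D_0$ be the zero system, $v_\alpha=\Gamma(b,D_\alpha)$ and $D_{\alpha+1}=D^+(b,v_\alpha)$, taking unions at limit stages. Write $X^b_\alpha=X(v_\alpha)$ and $Q^b_\alpha=Q(b,D_\alpha)$. The sets $Q^b_\alpha$ increase with $\alpha$ and are continuous at limits. If $S_b$ is well-founded, then the support of $D_\alpha$ is $\{\tau\in S_b:|\tau|<\alpha\}$, and $D_\alpha(\tau)=v_{|\tau|}$ on it. In that case the sets $X^b_\alpha$, $\alpha<|S_b|$, are infinite and almost decreasing.

\begin{definition}
Let $S_b$ be well-founded. A finite set $u$ is \emph{$\alpha$-live at $b$} if $\alpha<|S_b|$ and $u\notin Q^b_\alpha$.
\end{definition}

An $\alpha$-live set belongs to $L_b$ and is $\beta$-live for all $\beta\le\alpha$.

\begin{lemma}\label{live}
Let $S_b$ be well-founded.
\begin{itemize}
\item[(i)] If $u$ is $(\alpha+1)$-live, then $u\cup\{n\}$ is $\alpha$-live for almost all $n\in X^b_\alpha$.
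\item[(ii)] If the first coordinate of $b$ codes the finite members of a tall compact family $L$ on $\Omega$, then $\emptyset$ is $\alpha$-live for all $\alpha<|S_b|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\alpha<|S_b|$ we have $Q^b_{\alpha+1}=R(v_\alpha)$, so (i) follows from the second requirement on $X$.

For (ii), suppose that $\emptyset\in Q^b_\alpha$. For $u\in Q^b_\alpha$ let $o(u)$ be the least $\beta$ with $u\in Q^b_\beta$. If $o(u)>0$, then $o(u)$ is a successor and $o(u\cup\{n\})<o(u)$ for almost all $n\in X^b_\alpha$. Choose an infinite $y\subseteq X^b_\alpha$ such that this inequality holds for all such $u\subseteq y$ and all $n\in y$ above $u$. Every infinite subset of $y$ then has an initial segment outside $L_b$. So $b[y]$ has no infinite subset in $L$, a contradiction.
\end{proof}

The tower can be described by closed conditions. Consider, for each node $\sigma$, the following equation on a system $z$. If $\sigma\notin S_b$, it says that $z(\sigma)=0$. If $\sigma\in S_b$, it says that $z(\sigma)=(j,\Gamma(b,D))$, where $j=J(b,\sigma,(v_i)_i)$, $v_i$ is the second component of $z(\sigma^\frown i)$, and $D$ is the first component of $j$. We write this equation as
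\[
z(\sigma)=G(b,\sigma,z^\sigma).
\]
The map $G$ is Borel and has closed graph. A \emph{$\sigma$-solution} is a family $(z(\tau))_{\tau\sqsupseteq\sigma}$ satisfying the equations at all $\tau\sqsupseteq\sigma$.

If $S_b$ is well-founded, then there is exactly one $\sigma$-solution. Induction on rank shows that, for $\sigma\in S_b$, the system $D$ in the equation at $\sigma$ is $D_{|\sigma|}$. Hence the second component of $z(\sigma)$ is $v_{|\sigma|}$, and $z^\sigma=(\widetilde{D_{|\sigma|}})^\sigma$.

\subsubsection{The ideal and its selector}

\begin{definition}
A real $h\in\baire$ is a \emph{certificate for $b$} if one of the following holds:
\begin{itemize}
\item $h(0)=0$ and the rest of $h$ is an infinite branch of $S_b$,
\item $h(0)=i+1$, $\sigma_i\in S_b$ and the rest of $h$ codes a $\sigma_i$-solution $z$.
\end{itemize}
\end{definition}

The set of pairs $(b,h)$ with $h$ a certificate for $b$ is closed. To each $h\in\baire$ we assign a set $Y(h)\subseteq\N$, reading $z$ from $h$ as above. If $h(0)=0$, let $Y(h)=\emptyset$. If $h(0)=1$, let $Y(h)=[0,a)$, where $a$ is the integer in the first component of $z(\emptyset)$. If $h(0)=i+1>1$, let $v$ be the second component of $z(\sigma_i)$, let $X=X(v)$ and put
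\[
Y(h)=\Big\{X(t):X(t)\ge\max_{s\le2t}z^{\sigma_i}(s)\Big\}.
\]
The map $h\mapsto Y(h)$ is continuous. When $h(0)=i+1>1$ we have:
\begin{itemize}
\item[(Y1)] if $x\subseteq^*Y(h)$ is infinite, then $z^{\sigma_i}\le^*x$,
\item[(Y2)] if $S_b$ is well-founded and $h$ is a certificate for $b$, then $Y(h)$ is a cofinite subset of $X^b_{|\sigma_i|}$.
\end{itemize}
For (Y1), note that for some $e$ and all large $t$ we have $x(t)\ge Y(h)(t-e)\ge\max_{s\le2(t-e)}z^{\sigma_i}(s)$. Property (Y2) is the third requirement in the definition of $\Gamma$.

Let $T_b$ be the tree of all sequences $h\res l$, where $h$ is a certificate for some $b'$ with $b'\res l=b\res l$. Its branches are the certificates for $b$. For a finite sequence $g$, let $Y(g)=\bigcap_{h\sqsupset g}Y(h)$. By continuity, $Y(h)=\bigcup_lY(h\res l)$. Say that $g\in T_b$ \emph{supports} a finite set $u$ if the length of $g$ is the size of $u$,
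\[
g(t)\le u(t)\text{ for all }t,\qquad\text{and}\qquad Y(g)\cap u=\emptyset .
\]
Let $K_b$ consist of the sets of size at most one and the finite sets supported by a member of $T_b$. This family is hereditary, since a subset of $u$ is supported by an initial segment of $g$. Whether $u\in K_b$ depends only on $b[u]$.

\begin{definition}
Let $K$ be the compact family on $\Omega$ consisting of the antichains and the sets all of whose finite subsets have the form $b[u]$ with $u\in K_b$. Let $\I=\I_K$.
\end{definition}

For finite $u$ we have $b[u]\in K$ if and only if $u\in K_b$.

\begin{proposition}\label{selector}
The family $K$ is tall and has a Borel selector.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(i) for pairs, we can pass in a Borel way from an infinite subset of $\Omega$ to an infinite antichain or an infinite chain. So assume that we are given a chain $b[x]$. It suffices to find, as a Borel function of $(b,x)$, a certificate $h$ for $b$ with $x\setminus Y(h)$ infinite. Indeed, we then select $b[y]$, where $y\subseteq x\setminus Y(h)$ is chosen greedily so that $h(t)\le y(t)$ for all $t$.

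Call $\sigma\in S_b$ \emph{readable} if $\sigma\ne\emptyset$ and there is a family $(z(\tau))_{\tau\sqsupset\sigma}$ which satisfies the equations at all $\tau\sqsupset\sigma$ and has $z^\sigma\le^*x$. Such families form a $\sigma$-compact set. So readability is a Borel property of $(b,x,\sigma)$, and a family can be chosen in a Borel way for each readable node.

Suppose that every unreadable node of $S_b$ has an unreadable child in $S_b$. Starting from the root and always taking the least such child, we obtain a branch of $S_b$. This gives a certificate with $Y(h)=\emptyset$.

Otherwise, let $\sigma$ be the first unreadable node of $S_b$ all of whose children in $S_b$ are readable. The families chosen for these children have disjoint domains. Apply $G$ at each of these children, put $0$ at and above the other children, and apply $G$ at $\sigma$. The result is a $\sigma$-solution, and so a certificate $h$. If $\sigma=\emptyset$, then $Y(h)$ is finite. If $\sigma\ne\emptyset$, then $x\not\subseteq^*Y(h)$, because otherwise (Y1) would make $\sigma$ readable.
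\end{proof}

\subsubsection{Ranks and retagging}

Let $r_b(u)$ be the rank of $u$ in the tree $(K_b,\sqsubseteq)$. It is $-1$ if $u\notin K_b$, and $\infty$ if $u$ lies on an infinite branch. In the next lemma it is essential that the constant multiplies on the left.

\begin{lemma}\label{rank}
There is an infinite ordinal $c<\omega_1$ with the following properties.
\begin{itemize}
\item[(i)] Let $S_b$ be well-founded and let $u$ be finite and nonempty. If $u$ meets $Y(h)$ for every certificate $h$ for $b$ with $h(0)\le\min u$, then $r_b(u)<c\cdot(|S_b|+2)$.
\item[(ii)] For all $u$ and $\alpha<\omega_1$, the sets $\{b:u\notin Q^b_\alpha\}$ and $\{b:r_b(u)<\alpha\}$ are $\mathbf\Pi^0_{c\cdot(\alpha+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both properties persist when $c$ is increased, so we treat them separately.

(i) A finite sequence $g$ with $g(0)=i+1$ specifies finitely many digits of a family $(z(\tau))_{\tau\sqsupseteq\sigma_i}$. Consider all $(b,g,\tau,w)$, with $b$ arbitrary and $w\in\baire$, such that $g$ specifies a digit of $z(\tau)$ which differs from the corresponding digit of $G(b,\tau,w)$. Let $E(b,g,\tau,w)$ be the tree of extensions of $g$ in $T_b$ whose digits for $z^\tau$ agree with $w$. It is well-founded, as a branch would be a certificate violating the equation at $\tau$. These trees form an analytic set. Let $c>\omega$ be an additively indecomposable ordinal above their ranks.

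Now let $S_b$ be well-founded. Say that $g$ \emph{errs at $\tau$} if it specifies a digit of $z(\tau)$ which is wrong for the unique solution. If $g\in T_b$ errs at a node outside $S_b$, then its rank in $T_b$ is finite, because a finite part of $b$ shows that this node is outside $S_b$. We claim that if $g$ errs at $\tau\in S_b$, then its rank is less than $c\cdot(|\tau|+1)$. Let $w$ be the true value of $z^\tau$. An extension of $g$ which is not in $E=E(b,g,\tau,w)$ errs at a proper extension of $\tau$, so by induction its rank is less than $\omega+c\cdot|\tau|$. Hence the rank of $g$ is at most $\omega+c\cdot|\tau|+\operatorname{rank}(E)<c\cdot(|\tau|+1)$.

If $g(0)=i+1$ with $\sigma_i\notin S_b$, the rank of $g$ is finite. If $g(0)=0$, it is at most $\omega+|S_b|$. Therefore every $g\in T_b$ which is not an initial segment of a certificate for $b$ has rank less than $c\cdot(|S_b|+1)$.

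There are only finitely many certificates $h$ for $b$ with $h(0)\le\min u$. Choose $l$, larger than the size of $u$, so that $u$ meets $Y(h\res l)$ for each of them. Let $u'\sqsupseteq u$ be a member of $K_b$ of size at least $l$. It is supported by finitely many sequences, and none of them is an initial segment of a certificate. The largest of their ranks strictly decreases when $u'$ is properly end-extended. So $r_b(u')<c\cdot(|S_b|+1)$, and $r_b(u)\le c\cdot(|S_b|+1)+l$.

(ii) Let $\xi$ be infinite and such that $Q$ and $(b,D)\mapsto D^+(b,\Gamma(b,D))$ are $\mathbf\Sigma^0_\xi$-measurable. At a limit stage $D_\alpha$ is the pointwise limit of earlier stages. So, by induction, $b\mapsto D_\alpha$ is $\mathbf\Sigma^0_{\xi\cdot\alpha+1}$-measurable, and $b\mapsto Q^b_\alpha$ is $\mathbf\Sigma^0_{\xi\cdot(\alpha+1)}$-measurable. Another induction shows that $\{b:r_b(u)\ge\alpha\}$ is $\mathbf\Pi^0_{2\cdot\alpha+1}$. Any $c>\xi$ works.
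\end{proof}

Fix a countable ordinal $\kappa>c$ which is closed under multiplication. Call $\gamma$ \emph{round} if $\gamma=\kappa\cdot\delta$ with $0<\delta<\omega_1$. Sums of round ordinals are round. If $\gamma$ is round, then $\omega\cdot c\cdot\gamma=\gamma$, and $c\cdot(\gamma+l)<\gamma+\kappa$ for all $l<\omega$.

From now until the end of the proof of Theorem \ref{main} we fix a tall compact family $L$ on $\Omega$. Let $\theta$ be a countable limit ordinal. A \emph{tagging} is a map $\ell:\N^{<\omega}\to\theta\cup\{\bot\}$ such that $\{\sigma:\ell(\sigma)\ne\bot\}$ is a nonempty tree on which $\ell$ strictly decreases along extensions. With the product of the discrete topologies, the taggings form a Polish space. Let $b(\ell)$ be the branch whose coordinates code the finite members of $L$ and this tree.

A \emph{condition} is the restriction of a tagging to some $\{\sigma_0,\dots,\sigma_n\}$. It \emph{forces} a Borel set $A$ if $b(\ell)\in A$ for comeager many $\ell$ extending it. Call $\ell$ \emph{generic} if it is the rank function of its tree and, for each set $A$ from Lemma \ref{rank}(ii) with $\alpha<\theta$, we have $b(\ell)\in A$ exactly when some restriction of $\ell$ forces $A$. The generic taggings are comeager.

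Write $p\sim_\alpha p'$ if the conditions $p,p'$ have the same domain, take the value $\bot$ at the same nodes, and satisfy $\min(p(\sigma),\alpha)=\min(p'(\sigma),\alpha)$ elsewhere. The following is Steel's retagging lemma \cite{Steel}. We recall the proof for our setting.

\begin{lemma}\label{steel}
If $A$ is $\mathbf\Pi^0_\xi$ and $p\sim_{\omega\cdot\xi}p'$, then $p$ forces $A$ if and only if $p'$ does.
\end{lemma}

\begin{proof}
If $p\sim_{\alpha+\omega}p'$ and $q$ extends $p$, then some $q'$ extending $p'$ satisfies $q\sim_\alpha q'$. To obtain it, keep the new tags below $\alpha$. Give each other new node of the tree the tag $\alpha+l$, where $l$ is its rank in the finite forest of new nodes with tags at least $\alpha$.

If $A$ is closed, then $p$ fails to force $A$ exactly when some extension of $p$ determines an initial segment of $b$ which has no extension in $A$. If $A$ is the complement of $\bigcup_nA_n$, with $A_n\in\mathbf\Pi^0_{\xi_n}$ and $\xi_n<\xi$, then $p$ fails to force $A$ exactly when some extension of $p$ forces some $A_n$. The lemma follows by induction on $\xi$.
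\end{proof}

\begin{lemma}\label{cap}
Let $\ell$ be generic, $b=b(\ell)$, $n\in\N$, and let $\gamma<|S_b|$ be round. There is a generic $\ell'$ such that $b'=b(\ell')$ satisfies:
\begin{itemize}
\item[(i)] $b'\res n=b\res n$ and $\gamma<|S_{b'}|<\gamma+\omega$,
\item[(ii)] $[0,n)\subseteq Y(h)$, where $h$ is the certificate for $b'$ with $h(0)=1$,
\item[(iii)] if $u\subseteq[0,n)$ is $\alpha$-live at $b$ and $\alpha\le\gamma$, then $u$ is $\alpha$-live at $b'$,
\item[(iv)] if $u\subseteq[0,n)$ and $r_b(u)<\gamma$, then $r_{b'}(u)\le r_b(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $u$ it suffices to secure (iii) for the largest $\alpha\le\gamma$ with $u\notin Q^b_\alpha$, if there is any such $\alpha$. So (iii) and (iv) ask that $b'$ belong to finitely many of the sets from Lemma \ref{rank}(ii), all of which contain $b$. Let $p$ be a restriction of $\ell$ that forces them and whose domain includes $\sigma_i$ and $\langle i\rangle$ for all $i<n$.

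The nodes with $p$-tag at least $\gamma$ form a finite tree. Obtain $p'$ by giving each of them the tag $\gamma+l$, where $l$ is its rank in this finite tree, and then raising the tag of the root by one. Then $p\sim_\gamma p'$. By Lemmas \ref{rank}(ii) and \ref{steel}, $p'$ forces those of our sets which have $\alpha<\gamma$. It also forces those with $\alpha=\gamma$, since $Q_\gamma=\bigcup_{\alpha<\gamma}Q_\alpha$.

Let $\ell'$ be a generic extension of $p'$. Then (i), (iii) and (iv) hold. The rank of the root is a successor, and no $\langle i\rangle$ with $i<n$ has the preceding rank. So the integer $a$ computed by $J$ at the root is at least $n$, which gives (ii).
\end{proof}

\subsubsection{Defeating partitions}

Fix integers $N,k\ge1$. A \emph{position} consists of a branch $b=b(\ell)$ with $\ell$ generic, a finite set $x\subseteq\N$, and subsets $q_1,\dots,q_k$ of $x$. A position $(b',x',(q'_j))$ \emph{extends} it if $b'[x]=b[x]$, $x\sqsubseteq x'$ and $q'_j\cap x=q_j$ for all $j$.

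A \emph{task} is a sequence $(u_i,f_i)_{i<N}$, where the $f_i$ are countable ordinals and the $u_i$ partition $x$. Empty pieces are allowed. A \emph{survivor} of the task in an extension is a task $(u'_i,f_i)_{i<N}$ on $x'$ such that $u'_i\cap x=u_i$ and $r_{b'}(u'_i)\ge f_i$ for all $i$. The task has \emph{type $(d,\eta,\gamma)$} if all $f_i\le\gamma$ and there is a set $E$ of at most $d$ indices with
\[
\gamma\le f_i+\eta\quad\text{for }i\in E,\qquad r_b(u_i)<f_i+\eta\quad\text{for }i\notin E.
\]
Thus the pieces outside $E$ are already within $\eta$ of their lower bounds, while nothing is assumed about the ranks of the pieces in $E$. The point of the next lemma is that only one of the sets $q_j$ has to be left out for each piece of the second kind.

\begin{lemma}\label{game}
For all $m\le k$, $d\le N$ and $\eta<\omega_1$ there is a round ordinal $\Lambda=\Lambda(m,d,\eta)$, independent of $\theta$, with the following property. Let $\gamma$ be round, let $O\subseteq\{m+1,\dots,k\}$, and let $\beta_j$ be ordinals for $m<j\le k$. Consider a position with $|S_b|>\gamma+\Lambda$ in which
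\begin{itemize}
\item $q_j$ is $(\gamma+\Lambda)$-live for $j\le m$,
\item $q_j$ is $(\beta_j+\Lambda)$-live and $\beta_j+\Lambda\le\gamma$ for $j>m$, $j\notin O$,
\item $q_j$ is $\beta_j$-live and $\beta_j\le\gamma$ for $j\in O$.
\end{itemize}
Then for every finite set $\C$ of tasks of type $(d,\eta,\gamma)$ there is an extension in which
\begin{enumerate}
\item $|S_{b'}|>\gamma$, and $q'_j$ is $\gamma$-live for $j\le m$ and $\beta_j$-live for $j>m$,
\item each point of $x'\setminus x$ is missing from at most $|O|+d$ of the sets $q'_j$,
\item $r_{b'}(u)\le r_b(u)$ for all $u\subseteq x$ with $r_b(u)<\gamma$,
\item no task in $\C$ has a survivor.
\end{enumerate}
\end{lemma}

\begin{proof}
We will use the following remark. Suppose that we extend a position twice, that the second extension satisfies (3), and that all $f_i\le\gamma$. Then a survivor in the last position restricts to a survivor in the middle one. We argue by induction on $m$.

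\emph{The case $m=0$.} Let $\pi$ be the natural sum of $N$ copies of $\eta+\kappa$, and let $\Lambda\ge(\pi+1)\cdot(N+1)$ be round. We extend the position in runs $s=0,\dots,N$, writing $b$, $x$, $q_j$ for the current objects. Each run starts with an application of Lemma \ref{cap} to $\gamma$, with $n$ above all points of $x$. After that $b$ stays fixed, and points are added one at a time to $x$ and to every $q_j$ with $j\notin O$. This guarantees (2) and (3), as well as $|S_b|>\gamma$ and the liveness of $q_j$ for $j\in O$.

Within a run, a \emph{candidate} is a survivor $(u'_i,f_i)_i$ of a task in $\C$ such that the pieces which were empty at the start of the run are still empty. For each nonempty piece write
\[
\min(r_b(u'_i),\gamma+\kappa)=f_i+o_i,
\]
and let the \emph{weight} of the candidate be the natural sum of the $o_i$. We have $o_i\le\eta+\kappa$. This is clear if $\gamma\le f_i+\eta$. Otherwise $i\notin E$, the original piece had rank less than $f_i+\eta<\gamma$, and this bound still holds by (3). So all weights are at most $\pi$.

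Put $\beta^s_j=\beta_j+(\pi+1)\cdot(N-s)$. As long as there are candidates, let $w$ be their largest weight. We keep each $q_j$ with $j\notin O$ $(\beta^s_j+w+1)$-live. The set $X^b_{|S_b|-1}$ is almost contained in every $X^b_\alpha$ with $\alpha<|S_b|$. By Lemma \ref{live}(i) and (Y2), we can take the next point $n$ in this set so large that
\begin{itemize}
\item $q_j\cup\{n\}$ is $(\beta^s_j+w)$-live for all $j\notin O$,
\item $n\in Y(h)$ for every certificate $h$ for $b$ with $1<h(0)\le\max x$.
\end{itemize}
A nonempty piece $u'$ of a candidate was already nonempty at the start of the run. By Lemma \ref{cap}(ii), it meets $Y(h)$ for the certificate with $h(0)=1$. So Lemma \ref{rank}(i) gives
\[
r_b(u'\cup\{n\})<c\cdot(|S_b|+2)<\gamma+\kappa .
\]
Thus adding $n$ to $u'$ strictly lowers $\min(r_b(u'),\gamma+\kappa)$. Each new candidate comes from an old one in this way, so the largest weight drops, and our requirement on the $q_j$ is maintained.

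After finitely many points no candidate is left, and the run ends. Each $q_j$ with $j\notin O$ is then $\beta^s_j$-live. As $\beta^s_j\le\gamma$, this is preserved by Lemma \ref{cap}, and it is what the next run requires. By the remark above, every survivor at the end of run $s$ has at least $s+1$ nonempty pieces. So there is no survivor after run $N$, and (1) and (4) hold.

\emph{The case $m>0$.} Let $\Lambda_1=\Lambda(m-1,d,\eta)$. Choose a round, additively indecomposable $\Lambda'>\max(\eta,\Lambda_1)$ such that, if $d>0$,
\[
\Lambda(m-1,d-1,\eta')\le\Lambda'\quad\text{for all }\eta'<\Lambda'.
\]
Put $\Lambda=\Lambda'+\Lambda_1$ and $\gamma_1=\gamma+\Lambda'$. We extend the position twice.

First, in each task of $\C$ replace $f_i$ by $\gamma_1$ for $i\in E$. The resulting tasks have type $(d,\eta,\gamma_1)$. Apply the induction hypothesis to them with $m-1$, $d$, $\eta$, $\gamma_1$ and the same $O$. As lower bounds use $\gamma$ for $q_m$, $\beta_j+\Lambda'$ for $j>m$ outside $O$, and $\beta_j$ for $j\in O$. The hypotheses hold because $\gamma+\Lambda=\gamma_1+\Lambda_1$ and $\gamma+\Lambda_1\le\gamma_1$. We reach a position, with branch $b_1$, in which $|S_{b_1}|>\gamma+\Lambda'$ and $q_m$ is $\gamma$-live. Moreover $q_j$ is $(\gamma+\Lambda')$-live for $j<m$, $(\beta_j+\Lambda')$-live for $j>m$ outside $O$, and $\beta_j$-live for $j\in O$.

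Let $\C'$ be the finite set of survivors of the original tasks in this position. The modified tasks have no survivors. So each $(u'_i,f_i)_i\in\C'$ has an index $i_0\in E$ with $r_{b_1}(u'_{i_0})<\gamma+\Lambda'$. In particular, if $d=0$, then $\C'$ is empty and we are done.

Suppose that $d>0$. Choose $\delta<\Lambda'$ such that $r_{b_1}(u'_{i_0})<\gamma+\delta$ for all members of $\C'$, and let $\eta'=\eta+\delta<\Lambda'$. Then $r_{b_1}(u'_{i_0})<f_{i_0}+\eta'$. For $i\notin E$ we had $r_b(u_i)<f_i+\eta<\gamma_1$, so (3) for the first extension gives $r_{b_1}(u'_i)<f_i+\eta$. Hence every task in $\C'$ has type $(d-1,\eta',\gamma)$.

Apply the induction hypothesis to $\C'$ with $m-1$, $d-1$, $\eta'$, $\gamma$, the set $O\cup\{m\}$, the bound $\beta_m=\gamma$, and the original $\beta_j$ for $j>m$. This is allowed by the choice of $\Lambda'$. The position we reach satisfies (1). Both extensions satisfy (2) and (3), since $|O\cup\{m\}|+(d-1)=|O|+d$. Finally, a survivor of a task in $\C$ would, by the remark, be a survivor of a task in $\C'$. So (4) holds.
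\end{proof}

\begin{theorem}\label{main}
The ideal $\I$ is a tall $F_\sigma$ ideal with a Borel selector, and $\widehat L\not\subseteq\I$ for every tall compact family $L$ on $\Omega$.
\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{selector}. For the second, a \emph{configuration} is a finite chain $b[x]\subseteq\Omega$ together with a nonempty finite sequence $(q_j)_{j\le k}$ of subsets of $x$. There are countably many configurations. Call one \emph{good} if for every $\gamma<\omega_1$ it is induced by a position, for some $\theta$, in which all $q_j$ are $\gamma$-live. Generic trees can have any countable rank, so by Lemma \ref{live}(ii) the configuration with $x=\emptyset$ and $k=1$ is good.

We define good configurations by recursion on $N\ge1$. At step $N$, first replace each $q_j$ by $N2^N$ copies of itself, and let $k_N$ be the new length of the sequence. The configuration is still good. For each round $\gamma$, apply Lemma \ref{game} with $m=k=k_N$, $d=N$ and $\eta=\gamma$ to a position which induces it and in which all $q_j$ are $(\gamma+\Lambda)$-live. Take for $\C$ the set of all partitions of $x$ into $N$ pieces, with all $f_i=0$. These tasks have type $(N,\gamma,\gamma)$. We obtain an extension in which
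\begin{itemize}
\item all $q'_j$ are $\gamma$-live,
\item each new point is missing from at most $N$ of the $k_N$ sets $q'_j$,
\item $b'[x']$ is not the union of $N$ members of $K$.
\end{itemize}
One configuration is obtained in this way for uncountably many $\gamma$. It is good, and we take it as the next configuration.

The union of the chains constructed is a set $b[x]\subseteq\Omega$, and $b[x]\notin\I$ by the third item. Now choose one of the copies at each step, uniformly and independently. This gives an increasing sequence of finite sets, with union $y$. Each of them is live in some position, so its image in $b[x]$ belongs to $L$. Since $L$ is closed, $b[y]\in L$. A point added at step $N$ is missing from $y$ with probability at most $N/k_N\le2^{-N}$. So the distribution of $b[y]$ shows that $b[x]\in\widehat L$.
\end{proof}

\begin{corollary}\label{below}
If $\J\le_K\I$ is a tall analytic ideal, then $\widehat\J\ne\J$, and so Fatou's lemma fails for $\J$. No tall nonpathological ideal and no coloring ideal is Kat\v etov below $\I$.
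\end{corollary}

\begin{proof}
Let $f:\Omega\to\N$ witness $\J\le_K\I$. By Theorem \ref{known}(iii), $\J$ contains a tall compact family $L_0$. Then $L=\{y\subseteq\Omega:f[y]\in L_0\}$ is a tall compact family, so there is $x\in\widehat L\setminus\I$. Pushing the measure forward by $y\mapsto f[y]$ shows that $f[x]\in\widehat\J$. On the other hand $f[x]\notin\J$, because its preimage contains $x$. The last assertion follows from Lemma \ref{hull}(ii) and Theorem \ref{front}.
\end{proof}

\subsection{A nonpathological ideal without a selector}

The opposite separation is much easier.

\begin{theorem}\label{noselector}
There is a tall nonpathological $F_\sigma$ ideal without a Borel selector.
\end{theorem}

\begin{proof}
Let $K_0$ be a tall compact family with no Borel selector, as in Theorem \ref{known}(ii). By Lemma \ref{hull}(i) and Proposition \ref{hullselector}, the ideal $\widehat{K_0}$ is as required.
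\end{proof}

We do not know whether the two properties together bring back a coloring.

\begin{question}
Does every tall nonpathological $F_\sigma$ ideal with a Borel selector contain a coloring ideal?
\end{question}

\section{The size of a basis}

Since the two natural classes are not bases, we end by asking how small a basis can be. Here a \emph{basis} is a set of tall analytic ideals with a member Kat\v etov below each tall analytic ideal. By Theorem \ref{known}(iii), its members may be taken to be $F_\sigma$. The forward direction of the next result is the argument of \cite{GH}.

\begin{theorem}\label{size}
There is no countable basis. If $\lambda$ is an uncountable cardinal, there is a basis of size at most $\lambda$ if and only if every $\mathbf\Pi^1_2$ set is a union of $\lambda$ Borel sets.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the set of tall compact families on $\N$. For a tall analytic ideal $\J$, the compact families $L$ with $\J\le_K\I_L$ form a $\mathbf\Sigma^1_2$ subset of $\mathcal T$. The sets arising from a basis cover $\mathcal T$. By Theorem \ref{known}(iv), countably many cannot do so. Each $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets. So a basis of size at most $\lambda$ makes $\mathcal T$, and by completeness every $\mathbf\Pi^1_2$ set, a union of $\lambda$ Borel sets.

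Conversely, let $A\subseteq\mathcal T$ be Borel and nonempty, and let $a\mapsto L^a$ be a Borel map from $2^\N$ onto $A$. Let $\J_A$ be the ideal on $2^{<\omega}$ generated by the antichains and the sets $\{a\res n:n\in y\}$ with $a\in2^\N$ and $y\in L^a$. It is analytic and tall, and $n\mapsto a\res n$ witnesses $\J_A\le_K\I_{L^a}$. If $\lambda$ such sets $A$ cover $\mathcal T$, then the corresponding ideals form a basis by Theorem \ref{known}(iii).
\end{proof}

Assume that every real has a sharp, and let $u_\alpha$ be the $\alpha$th uniform indiscernible. We recall some classical facts (see \cite{Hjorth,MS,Moschovakis}). We have $\boldsymbol\delta^1_2=u_2=\sup_x(\omega_1^+)^{L[x]}\le\omega_2$, where $x$ ranges over the reals. Every $\mathbf\Pi^1_2$ set is $u_\omega$-Suslin, and $u_\omega$ has the same cardinality as $u_2$. For $n=1,2$, an $\aleph_n$-Suslin set is a union of $\aleph_n$ Borel sets. By the Kunen--Martin theorem, a well-founded $\mathbf\Sigma^1_2$ relation has length less than $\omega_2$.

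\begin{corollary}
If every real has a sharp, then the least size of a basis is the cardinality of $\boldsymbol\delta^1_2$.
\end{corollary}

\begin{proof}
The upper bound follows from the facts above and Theorem \ref{size}, which also gives the lower bound $\aleph_1$. It remains to show that if $\boldsymbol\delta^1_2=\omega_2$, then the $\mathbf\Pi^1_2$ set of all sharps is not a union of $\aleph_1$ Borel sets.

Let $A$ be a Borel set of sharps. Each ordinal below $(\omega_1^+)^{L[x]}$ is the value in $L[x]$ of a term at finitely many countable indiscernibles, at $\omega_1$, and at finitely many of the indiscernibles that follow $\omega_1$. Code it by $x^\#$, the term, and well-orders giving the indices of the countable indiscernibles. Comparison of values, between codes with the same $x^\#\in A$, is a well-founded $\mathbf\Sigma^1_2$ relation. So the ordinals $(\omega_1^+)^{L[x]}$ with $x^\#\in A$ are bounded below $\omega_2$. Hence $\aleph_1$ such sets cannot contain all sharps.
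\end{proof}

In the presence of sharps, then, $\aleph_2$ ideals suffice however large the continuum is. Both values occur: the least size is $\aleph_1$ under the continuum hypothesis, and $\aleph_2$ under Martin's Maximum, which implies $\boldsymbol\delta^1_2=\omega_2$ by a theorem of Woodin \cite{Woodin}.

\end{document}
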